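\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{clly}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\HH}{{\mathbb{H}}}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\fil}{Fill}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Periodic points of annulus maps that need not be coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a continuous self-map of the open annulus of degree $d$, $|d|>1$, and let $K$ be an essential compact set with $f(K)\subset K$. We show that a Nielsen class of periodic points can be missing only if $K$ contains a periodic continuum that is inessential and indecomposable. Consequently $f$ has all the Nielsen classes of $z^d$ if $K$ is arcwise connected or hereditarily decomposable, and for every $K$ if, for instance, $f$ is $C^1$ with nonnegative Jacobian. The statement with no further hypothesis would follow from a form of the plane fixed point problem. In negative degree, the existence of one fixed point is equivalent to a special case of that problem.
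\end{abstract}

\maketitle

\section{Introduction.}

A circle map $f$ of degree $d$, $|d|>1$, has at least $|d^n-1|$ points fixed by $f^n$. It therefore satisfies the growth rate inequality
\begin{equation}\label{rate}
\limsup_{n\to\infty}\frac1n\ln\#\fix(f^n)\ge\ln|d|.
\end{equation}
On the open annulus $A$ this can fail, since every orbit may escape to an end. Finding conditions that restore it is part of the work on Shub's growth rate problem for the sphere, surveyed in \cite{survey}.

Iglesias, Portela, Rovella and Xavier \cite{iprx2} proved that a \emph{covering} of $A$ of degree $d$, $|d|>1$, with an invariant essential continuum $K$ is complete: it has as many Nielsen classes of periodic points as $z^d$. They asked whether the same is true for every continuous map. The answer is known to be affirmative if $K$ is circle-like (Boro\'nski \cite{bor}), if $K$ is locally connected \cite[Theorem 2]{iprx3}, and if $d>1$, $f$ is onto and $f^{-1}(K)=K$ \cite[Theorem 1]{iprx3}. Here we consider arbitrary maps and arbitrary essential compact invariant sets, and determine what a missing class forces.

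We need some definitions. All maps are continuous. We write $A=\C/\Z$, with projection $\pi:\C\to A$. A compact set $K\subset A$ is \emph{essential} if it separates the two ends of $A$, or equivalently if each of its neighbourhoods contains a noncontractible loop. The set $\fil(K)$ is the union of $K$ and the relatively compact components of $A\setminus K$. For a continuum $X\subset\C$, the union of $X$ and the bounded components of $\C\setminus X$ is denoted $T(X)$. A continuum is \emph{indecomposable} if it has more than one point and is not the union of two proper subcontinua. We say that $f$ is \emph{complete on} a set $Z$ if, for every $n$, the map $f^n$ has $|d^n-1|$ Nielsen classes of fixed points and each of them meets $Z$.

Nielsen classes correspond to lifts (see Section \ref{niel}), and our main result describes a lift whose class is missing.

\begin{thm}\label{main}
Let $f:A\to A$ be a map of degree $d$, $|d|>1$, and let $K$ be an essential compact set with $f(K)\subset K$. Let $F$ be a lift of an iterate of $f$ that has no fixed point in $\pi^{-1}(\fil(K))$. Then there is an indecomposable continuum $X\subset\pi^{-1}(K)$ such that
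\[
F(X)=X\quad\text{and}\quad T(X)\subset\pi^{-1}(\fil(K)).
\]
Moreover, $\pi$ maps $X$ homeomorphically onto an inessential continuum in the boundary of $\fil(C)$, for some essential component $C$ of $K$.
\end{thm}

Call a map $G:\C\to\C$ \emph{sense-preserving} if the Brouwer degree $\deg(G,V,w)$ is nonnegative for every bounded open set $V$ and every $w\notin G(\partial V)$, and \emph{sense-reversing} if it is always nonpositive. A map of $A$ is so called if its lifts are. All $C^1$ maps with nonnegative Jacobian and all orientation preserving light open maps are sense-preserving.

\begin{thm}\label{complete}
Let $f:A\to A$ be a map of degree $d$, $|d|>1$, and let $K$ be an essential compact set with $f(K)\subset K$. Then $f$ is complete on $\fil(K)$ in each of the following cases:
\begin{enumerate}
\item every inessential subcontinuum of $K$ is decomposable or has the fixed point property;
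\item the essential components of $K$ are arcwise connected;
\item $f$ is sense-preserving;
\item $f$ is a covering.
\end{enumerate}
If $f$ is sense-reversing, then $f^2$ is complete on $\fil(K)$.
\end{thm}

Case (1) covers all hereditarily decomposable continua, all continua whose proper subcontinua are arcs, and the circle-like continua of \cite{bor}. Case (2) extends the locally connected case of \cite{iprx3}. Case (3) assumes nothing more about $K$ and requires neither properness nor local injectivity. For connected $K$, case (4) is the result of \cite{iprx2}. The theorem of \cite{iprx3} on totally invariant continua is not contained in Theorem \ref{complete}.

We do not answer the question of \cite{iprx2} in full. The reason is its relation to the following statement.

\medskip
\noindent{\bf (P)} {\it If $G:\C\to\C$ is a map and $X$ is a continuum with $G(X)\subset X$, then $G$ has a fixed point in $T(X)$.}
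\medskip

For $X=T(X)$ this is the plane fixed point problem, Problem 107 of the Scottish Book, which is still open \cite{scot}. By Theorem \ref{main}, (P) implies an affirmative answer to the question. There is also a partial converse. Call a point of $X$ \emph{accessible} if it is an endpoint of an arc that otherwise lies in $\C\setminus T(X)$.

\begin{thm}\label{equiv}
For each $d\le-2$, the following statements are equivalent.
\begin{enumerate}
\item[(a)] Every map of $A$ of degree $d$ with an invariant essential continuum $K$ has a fixed point.
\item[(b)] Every such map has $|d-1|$ Nielsen classes of fixed points, each meeting $\fil(K)$.
\item[(c)] Statement {\rm(P)} holds whenever $G$ sends some accessible point of $X$ to an accessible point.
\end{enumerate}
They are also equivalent when restricted to $K=\fil(K)$ and $X=T(X)$.
\end{thm}

Blokh and Oversteegen \cite{bo} reduced (P) for branched coverings of degree $-2$ to the case $G^{-1}(X)=X$, which they left open. In that case every accessible point has an accessible image. So a proof of (a), for even one negative degree, would settle their problem.

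The variation of a crosscut and the channels used in Section \ref{loc} are due to Bell \cite{bell67}; see also \cite{siek,bfmot}. Crosscuts were used along the lifted annulus in \cite{iprx3}, where total invariance controls the sign of their contribution to the index. We have no such control. Instead we follow a channel of nonzero variation and show that the expansion $|d|>1$ confines it to a bounded region.

\medskip
{\bf Notations.} We write $\tilde Z=\pi^{-1}(Z)$ for $Z\subset A$, and $\HH=\{\zeta:\im\zeta>0\}$. A lift $F$ of a map of degree $d$ satisfies $F(z+1)=F(z)+d$. Hence, on each horizontal strip, $F$ is uniformly continuous and $F(z)-dz$ is bounded.

\section{Nielsen theory background.}\label{niel}

The Nielsen classes of fixed points of $f$ are the nonempty sets $\pi(\fix(F))$, where $F$ is a lift of $f$. The lifts $F+k$ and $F+l$ give the same set if $d-1$ divides $k-l$, and disjoint sets otherwise. So $f$ is complete on $Z$ if and only if every lift of every iterate of $f$ has a fixed point in $\tilde Z$. See \cite[Section 2]{iprx2}.

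Let $f$ and $K$ be as in Theorem \ref{main}, and let $K_0$ be the union of the essential components of $K$.

\begin{lemma}\label{ends}
The set $K_0$ is nonempty and compact, and $f(K_0)\subset K_0$. The components $U^+$ and $U^-$ of $A\setminus K_0$ adjacent to the upper and lower ends become simply connected when the corresponding end is added.
\end{lemma}

\begin{proof}
A compact set that separates two points of the sphere has a component that separates them, so $K_0\ne\emptyset$. A Hausdorff limit of essential continua meets every path joining the ends, so $K_0$ is closed. If the image of an essential continuum lay in an open disc, $f$ would map some noncontractible loop into that disc, although $d\neq0$. Thus $f(K_0)\subset K_0$.

Add the ends to $A$, and the upper end to $U^+$. Let $\gamma\subset U^+$ be a Jordan curve, and let $D$ be the side of $\gamma$ that does not contain the lower end. The union of $U^+$ and the other side is connected and contains both ends. Hence no component of $K_0$ lies in $D$, and $D\subset U^+$. The argument for $U^-$ is the same.
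\end{proof}

Put $Y=A\setminus(U^+\cup U^-)$. Then $Y\subset\fil(K)$, with equality if $K$ is connected. Lifting the Riemann maps centred at the ends gives conformal bijections $\psi^\pm:\HH\to\tilde U^\pm$ such that $\psi^\pm(\zeta+1)=\psi^\pm(\zeta)\pm1$ and $\psi^\pm(\zeta)\mp\zeta$ converges uniformly to a constant as $\im\zeta\to\infty$. The sets
\[
N_t=Y\cup\pi\psi^+(\{\im\zeta\le t\})\cup\pi\psi^-(\{\im\zeta\le t\})
\]
are essential closed annuli that decrease to $Y$ as $t\to0$.

\begin{lemma}\label{collar}
Suppose that a lift $F$ of $f$ has no fixed point in $\tilde Y$. Then $|F(z)-z|$ has a positive lower bound on $\tilde N_t$ for small $t$. Moreover, some map of degree $d$ agrees with $f$ on $N_t$ and has a lift without fixed points.
\end{lemma}

\begin{proof}
On $\tilde N_1$ we have $|F(z)-z|\to\infty$ as $|z|\to\infty$. So $\fix(F)\cap\tilde N_1$ is compact, and it misses $\tilde N_t$ for small $t$. This gives the first assertion. Let $r:\C\to\tilde N_t$ be a retraction with $r(z+1)=r(z)+1$. Then $z\mapsto z+F(r(z))-r(z)$ is the required lift.
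\end{proof}

\section{Location of invariant continua}\label{loc}

This section contains the proof of Theorem \ref{main}. The same construction is needed in the plane and in the lifted annulus, so we first carry it out in a common setting.

\subsection{Variation.}

Let $G:\C\to\C$ be a map, $B$ a nonempty closed set with $G(B)\subset B$, and $\psi:\HH\to\C\setminus B$ a holomorphic map. Let $0<t<1/2$, and let $N$ be a set containing $B\cup\psi(\{\im\zeta\le t\})$. We assume the following.

\begin{enumerate}
\item[(H1)] The map $\psi$ is injective on closed vertical strips of width less than $1$. The function $|\psi'|$ has period $1$ and is square integrable on $[0,1]\times(0,1]$. As $\im\zeta\to0$, $\dist(\psi(\zeta),B)\to0$ uniformly.
\item[(H2)] There is a continuous $\beta:\R\to\R$ such that, as $y\to\infty$ and locally uniformly in $\xi$,
\[
\dist(\psi(\xi+iy),B)\to\infty,\qquad -\frac{\psi(\xi+iy)}{|\psi(\xi+iy)|}\to e^{i\beta(\xi)}.
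\]
\item[(H3)] On $N$, the map $G$ is uniformly continuous, $|G(z)-z|\ge\delta>0$, and $G(z)-z$ has a continuous argument $\theta(z)$.
\end{enumerate}

For $\zeta\in\HH$, the ray $R_\zeta=\psi(\zeta+i[0,\infty))$ is closed and at positive distance from $B$. For $z\notin R_\zeta$, take the continuous argument of $z-\psi(\zeta+is)$, $s\ge0$, that tends to $\beta(\re\zeta)$ as $s\to\infty$. Call its value at $s=0$ $\alpha(z,\zeta)$. By (H2), $\alpha$ is continuous on its domain, which contains $B\times\HH$.

Let $L$ be the set of $\xi\in\R$ with $\int_0^1|\psi'(\xi+iy)|\,dy<\infty$. By (H1) it has full measure. For $\xi\in L$ the limit $a(\xi)=\lim_{y\to0}\psi(\xi+iy)$ exists and lies in $B$. Since $G(a(\xi))\in B\setminus\{a(\xi)\}$, we can define
\[
v(\xi)=\frac1{2\pi}\Big(\theta(a(\xi))-\lim_{y\to0}\alpha\big(G(a(\xi)),\xi+iy\big)\Big).
\]
This is an integer, because both terms are arguments of $G(a(\xi))-a(\xi)$.

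Let $I=[\xi,\xi']$ have endpoints in $L$ and length $|I|\le t$. Put $v[I]=v(\xi')-v(\xi)$. The \emph{crosscut} $c_I$ is the path from $a(\xi)$ to $a(\xi')$ obtained by applying $\psi$ to the left, top and right sides of the square $I\times(0,|I|]$. Up to sign, $v[I]$ is Bell's variation of $c_I$.

\begin{lemma}\label{cross}
Suppose that $c_I$ and $G(c_I)$ lie in disjoint round discs, and let $\zeta_0$ be a point on the top side of the square.
\begin{enumerate}
\item If $v[I]\ne0$, then $G(c_I)$ meets $R_{\zeta_0}$.
\item If $G$ is sense-preserving, then $v[I]\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a=a(\xi)$, $a'=a(\xi')$ and $w=\psi(\zeta_0)$. Let $D\supset c_I$ and $D'\supset G(c_I)$ be the discs, and let $\omega(z',z)$ be a continuous argument of $z'-z$ on $D'\times D$. Two continuous arguments of the same function along a path differ by a constant. Therefore
\begin{align*}
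\theta(a')-\theta(a)&=\omega(G(a'),a')-\omega(G(a),a),\\
\lim_{y\to0}\alpha(G(a),\xi+iy)-\alpha(G(a),\zeta_0)&=\omega(G(a),a)-\omega(G(a),w),
\end{align*}
and the second identity also holds with $a',\xi'$ in place of $a,\xi$. Let $\Delta(c)$ denote the increment of $\arg(G(z)-w)$ as $z$ runs along a path $c$. Since $\Delta(c_I)=\omega(G(a'),w)-\omega(G(a),w)$, we obtain
\begin{equation}\label{var}
2\pi v[I]=\Delta(c_I)-\big(\alpha(G(a'),\zeta_0)-\alpha(G(a),\zeta_0)\big).
\end{equation}
The bracket equals $\Delta(c)$ for every path $c$ from $a$ to $a'$ such that $G(c)$ misses $R_{\zeta_0}$. Taking $c=c_I$ proves (1).

For (2), let $c$ be the path from $a$ to $a'$ given by the left, top and right sides of $I\times(0,y]$. For small $y$, both $c$ and $G(c)$ are close to $B$, so $G(c)$ misses $R_{\zeta_0}$. By \eqref{var}, $2\pi v[I]=\Delta(c_I)-\Delta(c)$. This is the increment along the clockwise boundary of $V=\psi((\xi,\xi')\times(y,|I|))$. Hence $v[I]=-\deg(G,V,w)\le0$.
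\end{proof}

\begin{lemma}\label{channel}
Suppose that $\xi<\xi'$ are in $L$ and that $v(\xi')-v(\xi)$ is nonzero, with sign $\sigma$. Then there are nested intervals $I_n$, with endpoints in $L$, that shrink to a point $\xi_*$ and have the following properties. Here $y_n=|I_n|$, $c_n=c_{I_n}$, $R(y)=\psi(\xi_*+iy)$ and $w_n=R(y_n)\in c_n$.
\begin{enumerate}
\item $\sigma v[I_n]>0$. Both $\diam c_n$ and $\diam R([y_{n+1},y_n])$ tend to $0$, and Lemma \ref{cross} applies to $I_n$ for large $n$.
\item For large $n$ there are $s_n\ge y_n$ with $s_n\to0$ and $|G(w_n)-R(s_n)|\to0$.
\item If $R((0,1])$ is bounded, then the set $P$ of limit points of $R(y)$ as $y\to0$ is a continuum in $B$ with $G(P)\subset P$. Each point of $P$ is the limit of a subsequence of $(w_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m(y)$ be the integral of $|\psi'|^2$ over $[0,1]\times(0,y)$, so that $m(y)\to0$ as $y\to0$. The mean value inequality on the disc of radius $y$ about $x+iy$ gives
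\begin{equation}\label{mean}
y\,|\psi'(x+iy)|\le m(2y)^{1/2}\qquad(0<y\le 1/2).
\end{equation}
Subdividing $[\xi,\xi']$, we find $I_1$ with $|I_1|\le t$ and $\sigma v[I_1]>0$. Given $I_n$, the Cauchy--Schwarz inequality provides a point $x_n$ in its middle third such that
\begin{equation}\label{side}
\int_0^{y_n}|\psi'(x_n+iy)|\,dy\le(3m(y_n))^{1/2}.
\end{equation}
In particular $x_n\in L$. Cut $I_n$ at $x_n$, and let $I_{n+1}$ be one of the two pieces with $\sigma v[I_{n+1}]>0$. Then $1/3\le y_{n+1}/y_n\le2/3$.

By \eqref{mean}, the lengths of $R([y_{n+1},y_n])$ and of the top part of $c_n$ tend to $0$. So does the length of the left part of $c_n$. Indeed, if the left endpoint of $I_n$ is eventually constant, this holds because it belongs to $L$; otherwise it follows from \eqref{side}, applied at the last step at which that endpoint changed. The right part is treated in the same way. By (H3), for large $n$ the sets $c_n$ and $G(c_n)$ lie in the discs of radius $\delta/4$ about $w_n$ and $G(w_n)$, which are disjoint. This proves (1).

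Lemma \ref{cross} now gives $s_n\ge y_n$ with $R(s_n)\in G(c_n)$. We have $\diam G(c_n)\to0$, and $G(c_n)$ meets $B$. Thus $|G(w_n)-R(s_n)|\to0$ and $\dist(R(s_n),B)\to0$. The second limit forces $s_n\to0$, which proves (2).

In (3), $P$ is the intersection of the nested continua $\overline{R((0,y])}$, and it lies in $B$ by (H1). By (1), each $z\in P$ is the limit of a subsequence of $(w_n)$. Along this subsequence $R(s_n)\to G(z)$, so $G(z)\in P$.
\end{proof}

\subsection{The plane case.}

The first assertion below is Bell's theorem \cite{bell67}. The second is proved in \cite{bfmot} for perfect positively oriented maps; see also \cite{akis}. Our maps need not be perfect, and both proofs are short at this point, so we give them.

\begin{prop}\label{plane}
Let $G:\C\to\C$ be a map and $P$ a continuum with $G(P)\subset P$. Suppose that $G$ has no fixed point in $T(P)$. Then $P$ contains an indecomposable continuum $X$ with $G(X)=X$, and $G$ is not sense-preserving.
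\end{prop}

\begin{proof}
By Zorn's lemma there is a minimal subcontinuum $X\subset P$ with $G(X)\subset X$. Then $G(X)=X$, and $X$ is not a point. Let $\Phi:\{|w|>1\}\to\C\setminus T(X)$ be conformal with $\Phi'(\infty)>0$. Put
\[
\psi(\zeta)=\Phi(e^{-2\pi i\zeta}),\qquad B=X,\qquad N=T(X)\cup\psi(\{\im\zeta\le t\}).
\]
For small $t$, the closed topological disc $N$ contains no fixed point. So (H1)--(H3) hold, with $\beta(\xi)=\pi-2\pi\xi$. Since $\psi$ has period $1$, we get $\alpha(z,\zeta+1)=\alpha(z,\zeta)-2\pi$, and hence $v(\xi+1)=v(\xi)+1$.

Apply Lemma \ref{channel} with $\sigma=1$. By Lemma \ref{cross}(2), $G$ is not sense-preserving. By minimality, the limit set of $R$ is all of $X$. In particular $\xi_*\notin L$, so $\xi_*$ is interior to each $I_n$. Thus $c_n$ meets $R$ only at $w_n$, and does so transversally.

Suppose that $X=X_1\cup X_2$, where $X_1$ and $X_2$ are proper subcontinua. Take a closed round disc $D$, centred at a point of $X$ and disjoint from $X_2$, and take $y'$ with $R(y')\in D$. The crosscuts $c_n$ accumulate at each point of $X\setminus X_1$. So there is $n$ such that $y_n<y'$ and $c_n$ misses $D\cup X_1$. Finally take $y''<y_n$ with $R(y'')\in D$, and close up $R([y'',y'])$ by a segment in $D$. The resulting loop crosses $c_n$ exactly once, so it has different winding numbers about the two endpoints of $c_n$. But these endpoints lie in $X_2$, which is connected and disjoint from the loop. This contradiction shows that $X$ is indecomposable.
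\end{proof}

\subsection{The annulus case.}

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $f$ by an iterate, we may assume that $F$ is a lift of $f$. Take $t<1/2$ as in Lemma \ref{collar}, and put $G=F$, $B=\tilde K_0$ and $N=\tilde N_t$. The strip $N$ is simply connected, so (H3) holds. The map $\pi\psi^\pm$ sends $[0,1)\times(0,1]$ injectively into a compact part of $A$, which gives the integrability in (H1). Hence both $\psi^+$ and $\psi^-$ satisfy (H1) and (H2), with $\beta^+=-\pi/2$ and $\beta^-=\pi/2$. Using the same $\theta$ for both, we obtain functions $v^\pm:L^\pm\to\Z$.

\medskip
\noindent{\bf Step 1: one of $v^+$, $v^-$ is not constant.}
Take $\xi\in L^+$, $\eta\in L^-$, and a path $\gamma\subset N$ from $a^+(\xi)$ to $a^-(\eta)$. Let $\ell$ be the union of $\gamma$ with the rays $\psi^+(\xi+i(0,\infty))$ and $\psi^-(\eta+i(0,\infty))$. The real part is bounded on $\ell$. The translate $\ell+k$, $k\in\Z$, contains the rays with parameters $\xi+k$ and $\eta-k$. Uniformly for $z\in\gamma+k$ and $w\in\ell+k$,
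\[
\re(F(z)-w)=(d-1)k+O(1).
\]

If $(d-1)k$ is large and positive, then $\theta$ stays in one interval $2\pi j+(-\pi/2,\pi/2)$ along $\gamma+k$. The limits of $\alpha$ in the definitions of $v^+(\xi+k)$ and $v^-(\eta-k)$ both lie in $(-\pi/2,\pi/2)$. So $v^+(\xi+k)=v^-(\eta-k)=j$.

If $(d-1)k$ is large and negative, then $\theta$ stays in one interval $2\pi j+(\pi/2,3\pi/2)$. Because of the normalizations $\beta^\pm$, the upper limit now lies in $(-3\pi/2,-\pi/2)$ and the lower one in $(\pi/2,3\pi/2)$. So $v^+(\xi+k)=j+1$ and $v^-(\eta-k)=j$.

The difference $v^+(\xi+k)-v^-(\eta-k)$ thus takes two values, as needed.

\medskip
\noindent{\bf Step 2: the channel is bounded.}
Apply Lemma \ref{channel} to a nonconstant $v^\pm$, and put $u_n=|\re w_n|$. The function $\re R$ is bounded on $[y_1,\infty)$. So Lemma \ref{channel}(1) gives $M_1$ such that
\[
|\re R(y)|\le M_1+\max_{j\le n}u_j\qquad\text{for all } n \text{ and all } y\ge y_n.
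\]
The points $w_n$ lie in a horizontal strip, so $|\re F(w_n)|\ge|d|u_n-M_2$ for a constant $M_2$. Since $s_n\ge y_n$, Lemma \ref{channel}(2) yields, for large $n$,
\[
|d|\,u_n\le M_1+M_2+1+\max_{j\le n}u_j.
\]
At a large index with $u_n=\max_{j\le n}u_j$, this says that $(|d|-1)u_n\le M_1+M_2+1$. Hence $(u_n)$ is bounded, and so is $R((0,1])$.

\medskip
\noindent{\bf Step 3: the continuum $X$.}
By Lemma \ref{channel}(3) there is a continuum $P\subset\partial\tilde U^\pm\subset\tilde K_0$ with $F(P)\subset P$. The sets $\tilde U^+$ and $\tilde U^-$ are connected, unbounded and disjoint from $P$. So $T(P)\subset\tilde Y\subset\pi^{-1}(\fil(K))$, and $T(P)$ contains no fixed point. Proposition \ref{plane} gives an indecomposable continuum $X\subset P$ with $F(X)=X$.

If $z$ and $z+k$ both lie in $X$, with $k\in\Z$, then $F^j(z+k)-F^j(z)=d^jk$ is bounded in $j$, and so $k=0$. Thus $\pi$ is injective on $X$, and by compactness on a neighbourhood of $X$. It follows that $\pi(X)$ is inessential. Finally, $\pi(X)\subset K_0$ lies in an essential component $C$ of $K$. It also lies in the closure of $U^\pm$, and $U^\pm$ is disjoint from $\fil(C)$. Hence $\pi(X)\subset\partial\fil(C)$.
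\end{proof}

\section{Proof of completeness}

\begin{proof}[Proof of Theorem \ref{complete}]
Suppose that a lift $F$ of an iterate of $f$ has no fixed point in $\pi^{-1}(\fil(K))$, and take $X$ and $C$ from Theorem \ref{main}. Then $F$ has no fixed point in $T(X)$. We reach a contradiction in each case.

(1) The inessential continuum $\pi(X)\subset K$ is homeomorphic to $X$. So it is indecomposable and admits a self-map without fixed points.

(2) Hagopian \cite{hag} proved the following: if a plane continuum has finitely many complementary domains, and any two of its points lie in a hereditarily decomposable subcontinuum, then its boundary contains no indecomposable continuum. Identify $A$ with $\C\setminus\{0\}$. The continuum $\fil(C)$ has two complementary domains. It is arcwise connected, because $C$ is and each point of $\fil(C)$ can be joined to $C$ by a segment in $\fil(C)$. Yet its boundary contains $\pi(X)$.

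(3) By the product formula for the Brouwer degree, a composition of sense-preserving maps is sense-preserving. So $F$ is sense-preserving, contrary to Proposition \ref{plane}.

(4) Here $F$ is a homeomorphism of the plane, so $F(T(X))=T(X)$. A plane homeomorphism has a fixed point in each invariant nonseparating continuum, by Cartwright and Littlewood \cite{cl} if it preserves orientation and by Bell \cite{bell78} if it does not.

If $f$ is sense-reversing, the product formula shows that $f^2$ is sense-preserving, and (3) applies to $f^2$.
\end{proof}

Circle-like essential continua satisfy (1): their proper subcontinua are chainable, and chainable continua have the fixed point property \cite{ham}.

\section{Negative degree and the plane fixed point problem}

We now prove Theorem \ref{equiv}. Fix $d\le-2$. Clearly (b) implies (a).

\subsection{Proof that (c) implies (b).}

Let $F$ be any lift of $f$. The map $e(x+iy)=\tanh x+i\tanh y/\cosh x$ is a homeomorphism of $\C$ onto the open unit disc. Put $X=e(\tilde K)\cup\{-1,1\}$.

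The compact set $X$ is connected. Otherwise a nonempty open and closed subset of $X$ would miss $-1$. It would give a nonempty open and closed set $Z\subset\tilde K$ on which the real part is bounded below. Either $Z$ is compact, or it contains all points of $\tilde K$ with large real part. In both cases $\pi(Z)=K$, since $K$ is connected. The function $k(z)=\max\{k\in\Z:z-k\in Z\}$ is then locally constant on $\tilde K$, and $k(z+1)=k(z)+1$. So $z-k(z)$ defines a continuous section of $\pi$ over $K$, which is impossible for an essential set.

We have $T(X)\subset e(\pi^{-1}(\fil(K)))\cup\{-1,1\}$, so $X=T(X)$ if $K=\fil(K)$. Let $S$ be a closed horizontal strip containing $\pi^{-1}(\fil(K))$. As $d<0$, the map $eFe^{-1}$ extends continuously from $e(S)$ to the accessible points $-1$ and $1$, which it interchanges. Extend it to a map $G$ of the plane by Tietze's theorem. By (c), $G$ has a fixed point in $T(X)$. This point is not $\pm1$, so $F$ has a fixed point in $\pi^{-1}(\fil(K))$. \qed

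\subsection{Proof that (a) implies (c).}

Suppose that $G(X)\subset X$, that $G$ has no fixed point in $T(X)$, and that $p$ and $q=G(p)$ are accessible points of $X$. Note that $p\neq q$. We build a necklace out of copies of $X$, with one more copy hanging from it, and use it to contradict (a).

\medskip
\noindent{\bf The bead.}
Let $D$ be a closed round disc whose interior contains $T(X)\cup G(T(X))$. Choose disjoint arcs $b_p$ and $b_q$ that join $p$ and $q$ to points $p'$ and $q'$ of $\partial D$, and otherwise lie in $\operatorname{int}D\setminus T(X)$. To obtain them, take two short disjoint access arcs, move their free ends out of $D$ by a homeomorphism with compact support in $\C\setminus T(X)$, and stop each arc when it first meets $\partial D$. Put
\[
W=b_q\cup X\cup b_p,\qquad \hat W=b_q\cup T(X)\cup b_p.
\]
By Janiszewski's theorem, $\hat W$ does not separate the plane.

Let $\rho:\hat W\to\hat W$ collapse $b_q$ to $q$ and fix all other points. Let $G_1:\hat W\to D$ equal $G$ on $T(X)$, the constant $q$ on $b_p$, and the constant $G(q)$ on $b_q$. Both maps send $W$ into $W$, and $G_1$ has no fixed point.

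\medskip
\noindent{\bf The central piece.}
For a segment $I$, let $Q(I)$ be the closed rhombus with diagonal $\overline I$ and angle $\pi/3$ at the endpoints of $I$. The rhombi
\[
Q_+=Q([0,1/4]),\qquad Q_-=Q([-1/4,0]),\qquad Q_0=Q([0,i/4])
\]
meet only at $0$. Choose homeomorphisms $j_\pm:D\to Q_\pm$ and $j_0:D\to Q_0$ with
\[
j_\pm(q')=0,\qquad j_\pm(p')=\pm1/4,\qquad j_0(p')=0.
\]
On $Z=j_-(\hat W)\cup j_0(\hat W)\cup j_+(\hat W)$ define
\[
F=j_0\,\rho\,j_\pm^{-1}\ \text{ on }j_\pm(\hat W),\qquad F=j_0\,G_1\,j_0^{-1}\ \text{ on }j_0(\hat W).
\]
All three formulas give $F(0)=j_0(q)\ne0$, so $F$ is continuous. Also $F(\pm1/4)=0$ and $F(Z)\subset Q_0$. A fixed point in $Z$ would therefore lie in $j_0(\hat W)$, where there is none.

\medskip
\noindent{\bf The necklace.}
Let $\Lambda(z)=2d(z-1/4)$. Define $g:\R/\Z\to\R/\Z$ by $g=0$ on $[-1/4,1/4]$ and $g=\pi\Lambda$ on $[1/4,3/4]$. Let $\mathcal I_0$ consist of the intervals $(0,1/4)$ and $(-1/4,0)$. Let $\mathcal I_{n+1}$ consist of the components of $g^{-1}(I)$, for $I\in\mathcal I_n$. Since $g(0)=0$, and $g^{n+1}$ sends the members of $\mathcal I_n$ to $0$, all these open intervals are pairwise disjoint and miss $0$. Each $I\in\mathcal I_{n+1}$ lies in $(1/4,3/4)$, and $\pi\Lambda$ maps $Q(I)$ by a similarity onto $Q(g(I))$, with $g(I)\in\mathcal I_n$.

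For $I\in\mathcal I_0$, let $W_I$ and $\hat W_I$ be the corresponding copies $j_\pm(W)$ and $j_\pm(\hat W)$. For $I\in\mathcal I_{n+1}$, let $W_I,\hat W_I\subset Q(I)$ be the preimages of $W_{g(I)},\hat W_{g(I)}$ under that similarity. Let $E$ be the complement in $\R/\Z$ of all the intervals. Then $g(E)\subset E$. Define subsets of $A$ by
\[
K=E\cup j_0(W)\cup\bigcup_IW_I,\qquad K_1=E\cup j_0(\hat W)\cup\bigcup_I\hat W_I.
\]

The diameters of the rhombi tend to $0$, and $W_I$ is a continuum in $Q(I)$ containing both endpoints of $I$. So $K$ is a continuum and $K_1$ is compact. Every neighbourhood of $K$ contains all but finitely many of the rhombi, and hence contains a loop homotopic to $\R/\Z$. So $K$ is essential. A point outside $K_1$ can be joined to an end without meeting $K$: if it lies in a rhombus, it can first be joined to the boundary of that rhombus, because $\hat W$ does not separate the plane. Thus $\fil(K)\subset K_1$. In particular $K=\fil(K)$ if $X=T(X)$.

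\medskip
\noindent{\bf The map.}
Put $F=\Lambda$ on the part of $\tilde K_1$ with $1/4\le\re z\le3/4$, and extend $F$ to $\tilde K_1$ by $F(z+1)=F(z)+d$. The definitions agree at the points $\pm1/4+k$, so $F$ is continuous. By construction $F(\tilde K)\subset\tilde K$.

There is no fixed point in $\tilde K_1$. We have checked this on $Z$. On $Z+k$ with $k\ne0$, the numbers $\re z$ and $\re F(z)$ have opposite signs. If $k+1/4\le\re z\le k+3/4$, then $\re F(z)\in[d(k+1),dk]$, so again $\re z\cdot\re F(z)\le0$, while $\re z\neq0$.

The function $F(z)-dz$ descends to $K_1$. Extending it to $A$ by Tietze's theorem, we get a map of degree $d$ that sends $K$ into itself and has the lift $F$. By Lemma \ref{collar}, after a change outside $\fil(K)$ we may assume that $F$ has no fixed point in $\C$.

Finally let $m=1-d$. Then $F$ induces a map $f$ of degree $d$ on the annulus $\C/m\Z$. The invariant set $\tilde K/m\Z$ is the same necklace with its pattern repeated $m$ times. So it is an essential continuum, equal to its filled set if $X=T(X)$. A fixed point of $f$ would give $z\in\C$ and $k\in\Z$ with $F(z)=z+k(1-d)$, and then $F(z+k)=z+k$. Hence $f$ has no fixed point, and (a) fails. \qed

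\section{Applications}

Since Theorem \ref{complete} does not require $K$ to be connected, one bounded orbit of a curve is enough to apply it.

\begin{clly}
Let $f:A\to A$ be a $C^1$ map of degree $d$, $|d|>1$, whose Jacobian does not change sign. Suppose that the forward orbit of some noncontractible loop is relatively compact in $A$. Then $f$ satisfies \eqref{rate}. If the Jacobian is nonnegative, $f$ is complete.
\end{clly}

\begin{proof}
The closure of the orbit is compact, essential and forward invariant. By Theorem \ref{complete}, $f^{2n}$ has at least $d^{2n}-1$ fixed points, and $f$ is complete if it is sense-preserving.
\end{proof}

The next corollary records what is needed for the general case.

\begin{clly}
Let $f$ and $K$ be as in Theorem \ref{main}. If {\rm(P)} is true, then $f$ is complete on $\fil(K)$. If $\fil(K)$ has empty interior, it suffices that {\rm(P)} be true for nonseparating continua.
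\end{clly}

\begin{proof}
Otherwise Theorem \ref{main} gives a counterexample $(F,X)$ to (P). The set $T(X)\setminus X$ is open and lies in $\pi^{-1}(\fil(K))$, so it is empty in the second case.
\end{proof}

One gap remains between this corollary and Theorem \ref{equiv}. Can every counterexample to (P) be converted into one in which some accessible point has an accessible image? If so, the question of \cite{iprx2} is equivalent to (P).

\end{document}
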